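\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\Sp}{\mathscr{S}}
\newcommand{\uri}{\rightarrow_\circ}

\begin{document}

\title[Short proofs for regions of multistationarity]{Short proofs of the lower
bound and rescaling theorems for regions of multistationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bihan, Dickenstein and Giaroli obtain regions of multistationarity from two
theorems: a lower bound for the number of positive roots of a sparse system with
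rescaled monomials, and the realization of such rescalings by rate constants in
$s$-toric MESSI systems. We give short, self-contained proofs of both. In the
first, roots are told apart by their largest terms and no deformation parameter
is needed. In the second, a closed formula replaces the recursion through the
network.
\end{abstract}
\maketitle

\section{Introduction}

A biochemical network can act as a switch when it has several positive steady
states with the same conserved quantities. Bihan, Dickenstein and
Giaroli~\cite{BDG} introduced a polyhedral method to locate parameters with this
property. It has been applied to enzymatic cascades~\cite{GBD} and to multisite
phosphorylation~\cite{GRPD}.

The method rests on two main theorems. The \emph{lower bound theorem}
\cite[Theorem~2.11]{BDG} describes an open set of rescalings of the monomials of
a polynomial system for which there are many positive roots. The \emph{rescaling
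theorem} \cite[Theorem~5.4]{BDG} says that, for a large class of networks, every
such rescaling comes from a change in certain rate constants. We reprove both in
full, as Theorems~\ref{thm:main} and~\ref{thm:rescaling}. Apart from linear
algebra, the only outside results we use are the implicit function theorem and,
to parametrize the steady states, the matrix-tree theorem.

\subsection{Basics on reaction networks}

A \emph{reaction network} on species $X_1,\dots,X_s$ is a finite digraph whose
vertices $y\in\Z^s_{\ge0}$, also written $\sum_i y_iX_i$, are called
\emph{complexes}. Each edge $y\to y'$ is a \emph{reaction} and has a \emph{rate
constant} $\kappa_{yy'}>0$. With mass-action kinetics, the concentrations satisfy
\begin{equation}\label{eq:ode}
\dot x=f_\kappa(x)=\sum_{y\to y'}\kappa_{yy'}\,x^y\,(y'-y).
\end{equation}
The \emph{positive steady states} are the zeros of $f_\kappa$ in $\R^s_{>0}$.
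A \emph{conservation law} is a linear form that vanishes on all the reaction
vectors $y'-y$. The system is \emph{multistationary} if it has two positive
steady states on which all conservation laws agree.

\subsection{The method for a phosphorylation system}\label{ssec:example}

The distributive $N$-site phosphorylation network consists of the reactions
\begin{equation}\label{eq:Nsite}
S_i+E\overset{k^{\rm on}_i}{\rightleftarrows}ES_i
\xrightarrow{k^{\rm cat}_i}S_{i+1}+E,\qquad
S_{i+1}+F\overset{l^{\rm on}_i}{\rightleftarrows}FS_{i+1}
\xrightarrow{l^{\rm cat}_i}S_i+F,
\end{equation}
for $0\le i<N$, where $k^{\rm on}_i$ and $l^{\rm on}_i$ label the binding steps.
The total amounts $S_{\rm tot},E_{\rm tot},F_{\rm tot}$ of substrate, kinase and
phosphatase are conserved. A typical consequence of the two theorems is the
following part of \cite[Theorem~4.1]{BDG}.

\begin{thm}\label{thm:Nsite}
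Let $N\ge2$. Suppose that the rate constants and the positive totals satisfy
\[
S_{\rm tot}>(1+r)F_{\rm tot}\quad\text{and}\quad E_{\rm tot}>rF_{\rm tot},
\qquad\text{where } r=l^{\rm cat}_1/k^{\rm cat}_1 .
\]
After a suitable change of the binding constants alone, \eqref{eq:Nsite} has at
least two positive steady states with these totals.
\end{thm}

Here is why the binding constants suffice. Put $z=([S_0],[E],[F])$, where
brackets denote concentrations. On the positive steady states, $[S_i]$ is a
constant multiple of $z_1z_2^iz_3^{-i}$, and the rates of the six reactions with
index $i$ are constant multiples of $z_1z_2^{i+1}z_3^{-i}$. Distinct monomials
cannot cancel, so each group of six reactions is balanced by itself, and it stays
balanced if its rates are multiplied by a common factor $\rho_i$. Hence we get a
new steady state if we multiply $[S_i]$ by any $\sigma_i>0$, multiply $[ES_i]$
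and $[FS_{i+1}]$ by any $\rho_i>0$, and use the binding constants
\[
\bar k^{\rm on}_i=\frac{\rho_i}{\sigma_i}\,k^{\rm on}_i,\qquad
\bar l^{\rm on}_i=\frac{\rho_i}{\sigma_{i+1}}\,l^{\rm on}_i .
\]
This argument proves the rescaling theorem in general.

\subsection{The contents of the paper}

Section~\ref{sec:sparse} contains the lower bound theorem. Its proof
in~\cite{BDG} starts from the one-parameter theorem of Bihan, Santos and
Spaenlehauer \cite[Theorem~3.4]{BSS}, in which roots are separated by moving
compact sets apart as the parameter tends to zero. That theorem is made uniform
in the height function by a compactness argument. The result is then converted
into inequalities through a determinantal description of a cone and the image of
a monomial map \cite[Lemmas~2.1, 2.2 and Proposition~2.10]{BDG}. We keep the idea
of rescaling the variables and perturbing the system of one simplex, which is due
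to Viro~\cite{Viro}, Sturmfels~\cite{St} and~\cite{BSS}. The other steps become
unnecessary once we record which terms are largest at each root. For later
developments, see the effective patchworking criterion of Erg\"ur and
de~Wolff~\cite{EdW} and the tropical lower bounds of~\cite{RT,FHHRST}.

In Section~\ref{sec:mixed} we deduce the mixed version \cite[Theorem~3.3]{BDG}
from the unmixed one, so that no parallel argument is required.

Section~\ref{sec:messi} contains the rescaling theorem. The proof in~\cite{BDG},
which is the only one we know of, determines how the steady state parametrization
depends on the rate constants. It then adjusts these constants by a nested
recursion over the layers of one graph and the cycles of another. Our proof uses
only the existence of a monomial parametrization. Its first step, the splitting
of the steady state equations by degree, is an elementary instance of the
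structure studied by Feliu and Henriksson~\cite{FH} and by Banaji and
Feliu~\cite{BF}. Moving a steady state by changing all the rate constants is also
a familiar device; see for example~\cite{CIK}. What we add is to give each degree
its own factor, chosen so that the constants of all monomolecular reactions stay
fixed. The parametrization, which enters the statement of the theorem, is due to
P\'erez Mill\'an and Dickenstein~\cite{PD}. We include a proof of it along the
lines of~\cite{TG,FW,PD}.

\section{Positive solutions of sparse systems}\label{sec:sparse}

Let $\mA=\{a_1,\dots,a_n\}\subset\R^d$, with $n\ge d+2$. A \emph{$d$-simplex} is
a set $\Delta$ of $d+1$ affinely independent points of $\mA$. We write
$j\in\Delta$ for $a_j\in\Delta$. Products and exponentials of vectors are taken
coordinatewise.

\subsection{Regular subdivisions}

A height vector $h\in\R^n$ induces a \emph{regular subdivision} of $\mA$. It has
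one cell for each lower face of the convex hull of the points $(a_j,h_j)$, formed
by all the $a_j$ whose lifts lie on that face. Given a $d$-simplex $\Delta$, let
$\psi$ be the affine function that agrees with $h$ on $\Delta$, and put
\[
h^\Delta_j=h_j-\psi(a_j),\qquad j=1,\dots,n.
\]
The vector $h^\Delta$ is linear in $h$ and vanishes on $\Delta$. By definition,
$\Delta$ is a cell exactly when $h^\Delta$ is positive off $\Delta$. So the
heights for which $\Delta_1,\dots,\Delta_p$ are all cells form the cone
\[
\mC_{\Delta_1,\dots,\Delta_p}=\{h\in\R^n:\ h^{\Delta_k}_j>0
\text{ for all } k \text{ and all } j\notin\Delta_k\}.
\]

\begin{remark}\label{rem:facet}
Suppose that $\Delta_1$ and $\Delta_2$ \emph{share a facet}, meaning that their
convex hulls intersect in a facet of each. Then
$\mC_{\Delta_1,\Delta_2}\ne\emptyset$. Indeed, take an affine function $\psi$
that is zero on the facet, negative at the other vertex of $\Delta_1$ and
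positive at the other vertex of $\Delta_2$. Put $h_j=|\psi(a_j)|$ on
$\Delta_1\cup\Delta_2$ and $h_j=|\psi(a_j)|+1$ elsewhere. Then
$h^{\Delta_1}_j=h_j+\psi(a_j)$ is positive off $\Delta_1$, and
$h^{\Delta_2}_j=h_j-\psi(a_j)$ is positive off $\Delta_2$.
\end{remark}

\subsection{Decorated simplices and the lower bound}

Fix a matrix $C\in\R^{d\times n}$ with columns $C_1,\dots,C_n$. For
$\gamma\in\R^n$, consider the system of $d$ equations
\begin{equation}\label{eq:system}
\Phi_\gamma(x):=\sum_{j=1}^n\gamma_j\,x^{a_j}\,C_j=0,\qquad x\in\R^d_{>0}.
\end{equation}
A root is \emph{nondegenerate} if the Jacobian matrix is invertible there.

\begin{defi}[\cite{BSS}]
A $d$-simplex $\Delta$ is \emph{positively decorated} by $C$ if the kernel of the
submatrix $(C_j)_{j\in\Delta}$ is a line spanned by a positive vector. By
Cramer's rule, this says that the maximal minors of the submatrix are nonzero and
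alternate in sign.
\end{defi}

\begin{thm}[{\cite[Theorem~2.11]{BDG}}]\label{thm:main}
Let $\Delta_1,\dots,\Delta_p$ be distinct $d$-simplices that are positively
decorated by $C$ and are cells of a common regular subdivision of $\mA$. Let
$m_1,\dots,m_\ell\in\R^n$ be any vectors such that
\begin{equation}\label{eq:cone}
\mC_{\Delta_1,\dots,\Delta_p}=\{h:\ \langle m_r,h\rangle>0,\ r=1,\dots,\ell\}.
\end{equation}
There are numbers $t_0(\varepsilon)>0$, for $\varepsilon\in(0,1)^\ell$, such that
\eqref{eq:system} has at least $p$ nondegenerate positive roots whenever $\gamma$
lies in
\[
U=\bigcup_{\varepsilon\in(0,1)^\ell}\{\gamma\in\R^n_{>0}:\
\gamma^{m_r}<t_0(\varepsilon)^{\varepsilon_r},\ r=1,\dots,\ell\}.
\]
This applies, with $p=2$, to any two positively decorated $d$-simplices that
share a facet.
\end{thm}

\begin{proof}
Let $\Delta$ be one of the simplices. Denote by $\Omega_\Delta$ the set of all
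$w\in\R^n$ for which $\Phi_w$ has a nondegenerate positive root $x$ with
\begin{equation}\label{eq:largest}
w_i\,x^{a_i}>w_j\,x^{a_j}\qquad\text{for all } i\in\Delta,\ j\notin\Delta .
\end{equation}
Such a root determines $\Delta$, which indexes the $d+1$ largest of the numbers
$w_jx^{a_j}$. Different simplices therefore give different roots, and it suffices
to place $\gamma$ in every $\Omega_{\Delta_k}$. We make three observations.

(a) \emph{The set $\Omega_\Delta$ is open.} This is the implicit function
theorem, since nondegeneracy and \eqref{eq:largest} are open conditions.

(b) \emph{It is invariant under $w\mapsto(w_j\exp\psi(a_j))_j$ for every affine
function $\psi$.} If $\psi(a)=\psi_0+\langle u,a\rangle$, this operation replaces
$x$ by $\exp(u)\,x$ and multiplies all terms by $\exp\psi_0$.

(c) \emph{It contains the indicator vector of $\Delta$.} Let $v\in\ker C$ be
positive on $\Delta$ and zero elsewhere. Affine functions take arbitrary values
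on $\Delta$, so by (b) it is enough to show that $v\in\Omega_\Delta$. The point
$x=(1,\dots,1)$ is a root of $\Phi_v$ and satisfies \eqref{eq:largest}. If $u$ is
in the kernel of the Jacobian there, then
$\sum_{i\in\Delta}v_i\langle a_i,u\rangle C_i=0$. As $v$ spans the relations
among these columns, $\langle a_i,u\rangle$ is constant on $\Delta$, and so
$u=0$.

By (a) and (c), there is $R>0$ such that, for each $\Delta=\Delta_k$, the vector
$\exp(-h^\Delta)$ lies in $\Omega_\Delta$ whenever
\begin{equation}\label{eq:R}
h^\Delta_j>R\qquad\text{for all } j\notin\Delta .
\end{equation}
By (b), $\exp(-h)$ then lies in $\Omega_\Delta$ too. A large multiple $\eta$ of
any point of $\mC=\mC_{\Delta_1,\dots,\Delta_p}$ satisfies \eqref{eq:R} for all
the simplices, and by linearity so does every $h\in\eta+\mC$. For
$\gamma=\exp(-h)$, the condition $h\in\eta+\mC$ reads
\[
\gamma^{m_r}<M_r:=\exp(-\langle m_r,\eta\rangle),\qquad r=1,\dots,\ell,
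\]
by \eqref{eq:cone}. So we can take
$t_0(\varepsilon)=\min_r M_r^{1/\varepsilon_r}$. The last assertion follows from
Remark~\ref{rem:facet}.
\end{proof}

\begin{remark}
The one-parameter statements \cite[Theorem~3.4]{BSS} and
\cite[Theorem~2.9]{BDG} are now corollaries. If $h\in\mC$ and
$\gamma_j=t^{h_j}$, then $\gamma^{m_r}=t^{\langle m_r,h\rangle}$ tends to $0$
with $t$. As in~\cite{BDG}, the proof gives no numerical value for
$t_0(\varepsilon)$.
\end{remark}

\section{The mixed case}\label{sec:mixed}

We now give each equation its own finite support $\mA_i\subset\Z^d$ and its own
multipliers:
\begin{equation}\label{eq:mixed}
f_i(x):=\sum_{a\in\mA_i}c_{i,a}\,\gamma_{i,a}\,x^a=0,\qquad i=1,\dots,d.
\end{equation}
The \emph{Cayley configuration} consists of the points
$(a,e_i)\in\Z^d\times\Z^d$ with $a\in\mA_i$, where $e_1,\dots,e_d$ is the
standard basis. The last coordinate is an affine function of the others, so we
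drop it and work in $\R^{2d-1}$. A $(2d-1)$-simplex is \emph{mixed} if it
contains two points $(a,e_i)$, $(a',e_i)$ for each $i$. It is a \emph{positively
decorated mixed simplex} if moreover $c_{i,a}c_{i,a'}<0$ for each of these pairs.

\begin{thm}[{\cite[Theorem~3.3]{BDG}}]\label{thm:mixed}
Let $\Delta_1,\dots,\Delta_p$ be distinct positively decorated mixed simplices in
a regular subdivision of the Cayley configuration, and let $m_1,\dots,m_\ell$
satisfy \eqref{eq:cone}. For each $\varepsilon\in(0,1)^\ell$ there is
$t_0(\varepsilon)>0$ such that \eqref{eq:mixed} has at least $p$ nondegenerate
positive roots whenever $\gamma$ is positive and
$\gamma^{m_r}\le t_0(\varepsilon)^{\varepsilon_r}$ for all $r$.
\end{thm}

\begin{proof}
Put $q_i(x)=\sum_{a\in\mA_i}\gamma_{i,a}x^a$. Introduce variables
$y_1,\dots,y_{d-1}$, set $y_d=1$, and consider
\[
y_if_i(x)=0\quad(1\le i\le d),\qquad y_iq_i(x)-q_d(x)=0\quad(1\le i<d).
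\]
This is a system \eqref{eq:system} supported on the Cayley configuration, with a
matrix $\widehat C$ independent of $\gamma$. A vector $w$ is in $\ker\widehat C$
exactly when $\sum_ac_{i,a}w_{i,a}=0$ for all $i$ and $\sum_aw_{i,a}$ does not
depend on $i$. If $w$ is supported on $\Delta_k$, the first condition says that
its $i$-th pair of entries is a multiple of a fixed positive vector with sum $1$.
The second says that the $d$ factors are equal. Thus $\widehat C$ positively
decorates $\Delta_k$.

Theorem~\ref{thm:main}, with $t_0(\varepsilon)$ halved to allow equality, gives
$p$ nondegenerate positive roots $(x,y)$. Their parts $x$ are distinct, because
$y_i=q_d(x)/q_i(x)$. They are nondegenerate roots of \eqref{eq:mixed}, because
the Jacobian at $(x,y)$ is block triangular and has
$(y_i\,\partial f_i/\partial x_j)_{i,j}$ as a diagonal block.
\end{proof}

\section{MESSI systems}\label{sec:messi}

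\subsection{Basic definitions}

We recall the setting of~\cite{PD,BDG}. In a \emph{MESSI network}, the species
are partitioned into a set $\Sp^{(0)}$ of \emph{intermediates} $U_k$ and classes
$\Sp^{(1)},\dots,\Sp^{(m)}$ of \emph{core species}. Each complex is either a
single intermediate or a \emph{core complex}, that is, one core species or the
sum of two core species from different classes. Write $y\uri y'$ if there is a
path of reactions from $y$ to $y'$ whose inner vertices, if any, are
intermediates. Two conditions are imposed. Every intermediate satisfies
$y\uri U_k\uri y'$ for some core complexes $y,y'$, and core complexes with
$y\uri y'$ involve the same classes. The partition is \emph{minimal} if it cannot
be refined, by splitting classes or enlarging $\Sp^{(0)}$, without losing these
properties.

Three digraphs are attached to such a network.
\begin{itemize}
\item The vertices of $G_1$ are the core complexes, with an edge $y\to y'$
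whenever $y\uri y'$. Its label is an effective rate constant $\tau_{yy'}$, given
in \eqref{eq:reduced} below.
\item The vertices of $G_2$ are the core species. An edge $X_i\to X_j$ of $G_1$
is kept with its label $\tau$. An edge $X_i+X_{i'}\to X_j+X_{j'}$, with $X_i,X_j$
in the same class, gives edges $X_i\to X_j$ and $X_{i'}\to X_{j'}$ with labels
$\tau x_{i'}$ and $\tau x_i$. Parallel edges are merged by adding their labels.
Loops play no role, and we discard them.
\item The vertices of $G_E$ are the classes. There is an edge
$\Sp^{(\beta)}\to\Sp^{(\alpha)}$ if a species of $\Sp^{(\beta)}$ occurs in the
label of an edge of $G_2$ inside $\Sp^{(\alpha)}$.
\end{itemize}
An \emph{$i$-tree} is a spanning tree of the component of a vertex $i$ with all
edges directed towards $i$. Its \emph{weight} is the product of its labels. The
system is \emph{$s$-toric} if
\begin{itemize}
\item[(i)] for each $U_k$ there is only one core complex $y^{(k)}$ with
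$y^{(k)}\uri U_k$;
\item[(ii)] no parallel edges arise in $G_2$, and its components are strongly
connected;
\item[(iii)] for each $i$, the ratio of the weights of two $i$-trees of $G_2$
does not depend on $x$.
\end{itemize}
The hypotheses of \cite[Theorem~5.4]{BDG} are the following.
\begin{itemize}
\item[(H)] The partition is minimal, the system is $s$-toric, $G_E$ has no
directed cycles, and within each component of $G_2$ there is exactly one simple
directed path from any vertex to any other.
\end{itemize}
Under (i), let $\pi\colon\R^s\to\R^s$ be the linear map that fixes the core
species and sends $U_k$ to $y^{(k)}$. Let $\ell_\alpha(x)$ be the sum of the
coordinates of $\pi(x)$ in the class $\Sp^{(\alpha)}$. This linear form has
coefficients $0$ and $1$, and it counts the total amount of the class, free or
bound.

\subsection{Existence of rescalings}

Choose a species $X_{i_\alpha}$ in each class $\Sp^{(\alpha)}$, and let
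$e_1,\dots,e_m$ be the standard basis of $\Z^m$. The rescaling theorem is stated
in terms of the following parametrization (\cite{PD}, see also
\cite[Proposition~5.3]{BDG}).

\begin{prop}\label{prop:param}
Assume {\rm(H)}. There are vectors $b_i\in\Z^m$ and positive rational functions
$\xi_i(\kappa)$, with $b_{i_\alpha}=e_\alpha$ and $\xi_{i_\alpha}=1$, such that
for every $\kappa$ the positive steady states are exactly the points
\begin{equation}\label{eq:param}
x=\bigl(\xi_1(\kappa)z^{b_1},\dots,\xi_s(\kappa)z^{b_s}\bigr),
\qquad z\in\R^m_{>0}.
\end{equation}
The forms $\ell_1,\dots,\ell_m$ are a basis of the conservation laws.
\end{prop}

Let $a_1,\dots,a_n$ be the distinct vectors among the $b_i$, numbered so that
$a_\alpha=e_\alpha$ for $\alpha\le m$. At the point \eqref{eq:param}, the form
$\ell_\alpha$ takes the value $\sum_j\varphi_{\alpha,j}(\kappa)z^{a_j}$, where
\begin{equation}\label{eq:phi}
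\varphi_{\alpha,j}(\kappa)=\sum_{i:\ b_i=a_j}\ell_\alpha(X_i)\,\xi_i(\kappa).
\end{equation}

\begin{thm}[{\cite[Theorem~5.4]{BDG}}]\label{thm:rescaling}
Assume {\rm(H)}. Given rate constants $\kappa$, totals $T_1,\dots,T_m>0$ and
$\gamma\in\R^{n+1}_{>0}$, there are rate constants $\bar\kappa$ such that the
positive solutions of the two systems
\begin{align}
\sum_{j=1}^n\gamma_j\,\varphi_{\alpha,j}(\kappa)\,z^{a_j}-\gamma_{n+1}T_\alpha
&=0,\qquad\alpha=1,\dots,m,\label{eq:withgamma}\\
\sum_{j=1}^n\varphi_{\alpha,j}(\bar\kappa)\,z^{a_j}-T_\alpha
&=0,\qquad\alpha=1,\dots,m,\label{eq:without}
\end{align}
are in bijection. Moreover, $\bar\kappa_{yy'}=\kappa_{yy'}$ unless $y$ is a core
complex with two species.
\end{thm}

The last assertion is slightly stronger than in~\cite{BDG}, where the constants
of reactions leaving any core complex may change.

\subsection{The proofs}

We begin with the parametrization. None of its details will be needed in the
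proof of Theorem~\ref{thm:rescaling}.

We use the \emph{matrix-tree theorem} \cite{Tutte,MG} in the following form. In a
strongly connected digraph with positive labels, let each edge $i\to j$ carry a
flow equal to its label times $x_i$. Then inflow equals outflow at every vertex
if and only if $x$ is proportional to $(W_i)_i$, where $W_i$ is the sum of the
weights of the $i$-trees.

\begin{proof}[Proof of Proposition~\ref{prop:param}]
Give absent reactions the constant $0$. Let $u_k$ be the concentration of $U_k$,
let $o_k>0$ be the sum of the constants of the reactions leaving $U_k$, and put
$Q_{kl}=\kappa_{U_lU_k}/o_l$. The equations $\dot u_k=0$ read
\[
o_ku_k=\kappa_{y^{(k)}U_k}\,x^{y^{(k)}}+\sum_lQ_{kl}\,o_lu_l .
\]
Every intermediate leads to a core complex, so $Q$ is the transient part of an
absorbing Markov chain and $(I-Q)^{-1}=\sum_{r\ge0}Q^r$. The $(k,l)$ entry of
this matrix is positive if $l=k$ or $U_l\uri U_k$, in which case
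$y^{(l)}=y^{(k)}$, and it is zero otherwise. Also, $y^{(k)}\to U_l$ is a reaction
for at least one such $l$. Hence these equations are equivalent to
$u_k=\mu_kx^{y^{(k)}}$, with $\mu_k$ a positive rational function of $\kappa$.
When they hold we have $f_\kappa(x)=\pi(f_\kappa(x))$. Since $\pi$ kills the
vector of every reaction that ends in an intermediate,
\begin{equation}\label{eq:reduced}
f_\kappa(x)=\sum_{y\to y'\text{ in }G_1}\tau_{yy'}\,x^y(y'-y),\qquad
\tau_{yy'}=\kappa_{yy'}+\sum_{k:\ y^{(k)}=y}\kappa_{U_ky'}\,\mu_k>0 .
\end{equation}

This vector vanishes exactly when inflow equals outflow at every vertex of $G_2$.
The components of $G_2$ refine the classes and again give a MESSI partition, so
by minimality they are the classes. There is only one $i$-tree, because its edge
leaving a vertex $j$ must begin the simple path from $j$ to $i$. By the
matrix-tree theorem, the remaining equations are equivalent to
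\[
x_i=(W_i/W_{i_\alpha})\,x_{i_\alpha}\qquad
(X_i\in\Sp^{(\alpha)},\ \alpha=1,\dots,m),
\]
where $W_i$ is a product of labels. By (ii), $W_i$ is a monomial in the constants
$\tau$ and in species of classes with an edge to $\Sp^{(\alpha)}$ in $G_E$. As
$G_E$ is acyclic, these equations are triangular, and substitution gives
\eqref{eq:param} with $z_\alpha=x_{i_\alpha}$.

The $\ell_\alpha$ are independent, and they are conserved because the two ends of
an edge of $G_1$ involve the same classes. Conversely, a conservation law
$\omega$ satisfies $\omega=\omega\circ\pi$ and takes equal values at the two ends
of each edge of $G_1$. No such edge changes two species, as this would create a
$2$-cycle in $G_E$. So $\omega$ is constant on each component of $G_2$, and it is
a combination of the $\ell_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rescaling}]
Put $\lambda=(\gamma_1,\dots,\gamma_m)/\gamma_{n+1}$. Define
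$g\colon\Z^m\to\R_{>0}$ by $g(a_j)=\gamma_j/(\gamma_{n+1}\lambda^{a_j})$ for
$j=1,\dots,n$, and by $g=1$ elsewhere. Then $g(e_\alpha)=1$ for all $\alpha$.
Give each complex the degree $\deg y=\sum_iy_ib_i\in\Z^m$, and set
\begin{equation}\label{eq:formula}
\bar\kappa_{yy'}=\frac{g(\deg y)}{\prod_i g(b_i)^{y_i}}\;\kappa_{yy'} .
\end{equation}
The fraction equals $1$ when $y$ is a single species, which gives the last
assertion.

Write $\xi=\xi(\kappa)$. Substituting \eqref{eq:param} into \eqref{eq:ode} gives
$\sum\kappa_{yy'}\xi^yz^{\deg y}(y'-y)=0$ for all positive $z$. Distinct
monomials are linearly independent, so
\begin{equation}\label{eq:graded}
\sum_{y\to y':\ \deg y=a}\kappa_{yy'}\,\xi^y\,(y'-y)=0
\qquad\text{for every } a\in\Z^m .
\end{equation}
Put $\bar\xi_i=g(b_i)\,\xi_i$. By \eqref{eq:formula},
$\bar\kappa_{yy'}\bar\xi^{\,y}=g(\deg y)\,\kappa_{yy'}\xi^y$. Multiplying
\eqref{eq:graded} by $g(a)$ and summing over $a$, we get
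$f_{\bar\kappa}(\bar\xi)=0$. Also $\bar\xi_{i_\alpha}=1$ for all $\alpha$. By
\eqref{eq:param}, the only positive steady state for $\bar\kappa$ with this
property is $\xi(\bar\kappa)$. Hence $\xi(\bar\kappa)=\bar\xi$, and
\eqref{eq:phi} gives
$\varphi_{\alpha,j}(\bar\kappa)=g(a_j)\,\varphi_{\alpha,j}(\kappa)$. Therefore
\[
\sum_{j=1}^n\varphi_{\alpha,j}(\bar\kappa)\,(\lambda z)^{a_j}-T_\alpha
=\frac1{\gamma_{n+1}}\Bigl(\sum_{j=1}^n\gamma_j\,\varphi_{\alpha,j}(\kappa)\,
z^{a_j}-\gamma_{n+1}T_\alpha\Bigr),
\]
and $z\mapsto\lambda z$ is the required bijection.
\end{proof}

\begin{remark}
The bijection preserves nondegeneracy, and the factors in \eqref{eq:formula}
depend neither on $\kappa$ nor on the totals. The same proof works for any
mass-action network whose positive steady states are parametrized as in
Proposition~\ref{prop:param}, with any linear forms $\ell_\alpha$. The constants
of the monomolecular reactions are always left unchanged.
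\end{remark}

We end by combining the two theorems in the example of the Introduction, with the
simplices chosen in~\cite{BDG}.

\begin{proof}[Proof of Theorem~\ref{thm:Nsite}]
The classes $\{S_0,\dots,S_N\}$, $\{E\}$, $\{F\}$ satisfy (H), the edges of $G_2$
being $S_0\rightleftarrows\dots\rightleftarrows S_N$. At a steady state, $[ES_i]$
and $[FS_{i+1}]$ are constant multiples of $[S_i][E]$ and $[S_{i+1}][F]$. Adding
the equations of all the $S_j$, $ES_j$ and $FS_j$ with $j\le i$ gives
$k^{\rm cat}_i[ES_i]=l^{\rm cat}_i[FS_{i+1}]$. So, for $z=([S_0],[E],[F])$, the
species $S_i$ has exponent $(1,i,-i)$, while $ES_i$ and $FS_{i+1}$ have exponent
$(1,i+1,-i)$.

Write the three conservation equations in the form \eqref{eq:system}, with all
$\gamma_j=1$. The columns of the exponents $e_1,e_2,e_3,0$ are $e_1,e_2,e_3$ and
$-T$, where $T=(S_{\rm tot},E_{\rm tot},F_{\rm tot})$. The column of $(1,2,-1)$
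is a positive multiple of $(1+r,r,1)$, and
\[
T=\bigl(S_{\rm tot}-(1+r)F_{\rm tot}\bigr)e_1+(E_{\rm tot}-rF_{\rm tot})\,e_2
+F_{\rm tot}\,(1+r,r,1).
\]
Thus $\{0,e_1,e_2,e_3\}$ and $\{0,e_1,e_2,(1,2,-1)\}$ are positively decorated,
and they share a facet. Theorem~\ref{thm:main} provides a rescaling $\gamma$ with
two positive roots, and Theorem~\ref{thm:rescaling} realizes it by changing only
the binding constants.
\end{proof}

\end{document}
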